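\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Comparing invariant orders]{A Short Proof of the Comparison Theorem for Invariant Orders on Hermitian Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Simon and Hartnick proved that on the infinite cyclic covering of a simple Hermitian Lie group the maximal continuous order is refined by the maximal order of the Guichardet--Wigner quasimorphism, and that for groups of tube type the geometric order lies between the two. We give a short proof based on the Cartan decomposition and the spectral theorem for Euclidean Jordan algebras. It yields two stronger statements. Up to inversion, every closed bi-invariant order is refined by the maximal order; and in the tube type case the geometric and the maximal order are equal. The latter is one part of a conjecture of the same authors.
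\end{abstract}
\maketitle

\section{Introduction}

The universal covering group of $PU(1,1)$ acts on the real line, and there are three good reasons for calling one of its elements positive. It may be a limit of products of flows of non-negative vector fields from the Lie algebra. It may move no point to the left. Or multiplication by it may never lower Poincar\'e's translation number. In \cite{BSH3} Ben Simon and Hartnick showed that these three conditions are equivalent, and they compared their analogues on all simple Hermitian Lie groups. The aim of this article is a short proof of their comparison theorem.

Let $G_0$ be the identity component of the automorphism group of an irreducible bounded symmetric domain $\mathcal D$, and put $G:=\widetilde{G_0}/\pi_1(G_0)_{\rm tors}$. A bi-invariant partial order on $G$ is encoded by its \emph{order semigroup} $G^+=\{g\,|\,g\geq e\}$, a conjugation-invariant monoid with $G^+\cap(G^+)^{-1}=\{e\}$. We call the order \emph{closed} if $G^+$ is closed. The three orders of \cite{BSH3} are the following.

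The \emph{maximal order} is defined by the Guichardet--Wigner quasimorphism $\mu:G\to\R$, which is recalled in Section~\ref{SecGW}. Its order semigroup is
\[G^+_{\max}:=\{g\in G\,|\,\forall h\in G:\ \mu(gh)\geq\mu(h)\}.\]

An order is \emph{continuous} if it is closed and $G^+$ is topologically generated by its intersection with any identity neighbourhood. Such orders were studied by Vinberg \cite{Vinberg} and classified by Ol'shanski\u{\i} \cite{Olshanski}. Up to inversion there is a largest one, the \emph{maximal continuous order}, with order semigroup $G^+_{cont}$.

If $\mathcal D$ is of tube type, then the universal covering $\check R$ of its Shilov boundary $\check S$ carries an invariant causal structure \cite{Kaneyuki}. Write $x\preceq_s y$ if some piecewise smooth causal curve runs from $x$ to $y$, and let $\preceq$ be the closure of this relation. The \emph{geometric order} has order semigroup
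\[G^+_{geom}:=\{g\in G\,|\,\forall x\in\check R:\ x\preceq gx\}.\]

Each definition involves a choice of sign. The signs are matched by declaring the rotations $\rho_t$, $t\geq 0$, of Section~\ref{SecGW} to be positive in all three orders. The main result of \cite{BSH3} then reads:

\begin{theorem}[{Ben Simon--Hartnick, \cite[Thm.~1.2]{BSH3}}]\label{Main}
For every $G$ as above, $G^+_{cont}\subset G^+_{\max}$. If $\mathcal D$ is of tube type, then
\[G^+_{cont}\subset G^+_{geom}\subset G^+_{\max}.\]
\end{theorem}

The original proof draws on a different source for each inclusion. For $G^+_{cont}\subset G^+_{\max}$ it uses \cite[Lemma~3.4]{BSH1}, by which every element with sufficiently large $\mu$ is positive. That lemma rests on Vinberg's minimal cone, a lattice argument in a Cartan subalgebra, and a reduction to positive paths in $SL_2(\R)$ along strongly orthogonal roots. For $G^+_{cont}\subset G^+_{geom}$ it uses Konstantinov's classification of continuous orders on $\check R$ \cite{Konstantinov}, together with results of Lawson on Lie semigroups. For $G^+_{geom}\subset G^+_{\max}$ it uses the analogue of \cite[Lemma~3.4]{BSH1} for the geometric order. This comes from the work of Clerc and Koufany on the Maslov index \cite{CK} via \cite{BSH2}; a later account is \cite[Sec.~4]{BBHIW}.

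We use none of these results, and no Lie semigroup theory. Instead we prove two statements directly.

\begin{theorem}\label{Closed}
Let $G^+$ be the order semigroup of a closed bi-invariant partial order on $G$. Then $G^+\subset G^+_{\max}$ or $(G^+)^{-1}\subset G^+_{\max}$. The first alternative holds if $\mu$ takes a positive value on $G^+$.
\end{theorem}

\begin{theorem}\label{Equal}
If $\mathcal D$ is of tube type, then $G^+_{geom}=G^+_{\max}$.
\end{theorem}

Theorem~\ref{Main} follows at once: $G^+_{cont}$ is closed and contains $\rho_1$, where $\mu(\rho_1)=1$. Hence $G^+_{cont}\subset G^+_{\max}$, and for tube type the right hand side is $G^+_{geom}$. The rank one theorem of \cite{BSH3} needs only a few more lines:

\begin{corollary}[{\cite[Thm.~1.1]{BSH3}}]\label{RankOne}
If $G_0=PU(1,1)$, then $G^+_{cont}=G^+_{geom}=G^+_{\max}$, and this is a maximal proper conjugation-invariant subsemigroup of $G$.
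\end{corollary}

It is conjectured in \cite[Conj.~1.3]{BSH3} that the orders always coincide. Theorem~\ref{Equal}, which to our knowledge is new in higher rank, confirms this for the geometric and the maximal order. We do not decide whether $G^+_{cont}=G^+_{\max}$ in general.

Each of the two theorems comes from one observation. For Theorem~\ref{Closed}: if $g=kp$ is a Cartan decomposition, then $k^2$ is a product of two conjugates of $g$. This moves the problem to the product of a compact group and a line. For Theorem~\ref{Equal}: any point of $\check R$ can be moved into the fibre of the base point by an element $h$ with $\mu(h)=0$. Testing the definition of $G^+_{\max}$ against this single $h$ shows that the base point is moved into its future.

Several ingredients are borrowed, although we reprove them. Lemma~\ref{Criterion} is the first step in the proof of \cite[Prop.~2.5]{BSH3}. The vanishing of $\mu$ on $\exp\mathfrak p$ is \cite[Prop.~2.2]{BSH1}, where the same symmetry is used. Our compactness argument is a variant of the classical proof that closed subsemigroups of compact groups are groups. The description of $\mu$ as a translation number on $\check R$ goes back to \cite{BG, CK}; see also \cite{BSH2, BBHIW}.

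Section~\ref{SecClosed} contains the proof of Theorem~\ref{Closed} and Section~\ref{SecGeom} that of Theorem~\ref{Equal}. Section~\ref{SecRankOne}, which is not needed for Theorem~\ref{Main}, treats Corollary~\ref{RankOne}.

\section{Closed orders and the maximal order}\label{SecClosed}

\subsection{The Guichardet--Wigner quasimorphism}\label{SecGW}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of the Lie algebra of $G$, and let $K<G$ be the analytic subgroup with Lie algebra $\mathfrak k$. Let $J$ be the central element of $\mathfrak k$ for which ${\rm ad}(J)|_{\mathfrak p}$ is the complex structure of $\mathcal D$, and put $\rho_t:=\exp(tJ)$. We need two standard facts (see \cite[Ch.~VI, VIII]{Helgason}).
\begin{itemize}
\item[(G1)] $G=K\exp\mathfrak p$. The element $\rho_\pi$ commutes with $K$, and $\rho_\pi p\rho_\pi^{-1}=p^{-1}$ for all $p\in\exp\mathfrak p$.
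\item[(G2)] The commutator subgroup $K'$ of $K$ is compact, and $(k',t)\mapsto k'\rho_t$ is an isomorphism of Lie groups $K'\times\R\to K$.
\end{itemize}
Given an Iwasawa decomposition $G=KAN$, define $\tau:G\to\R$ by $\tau(k'\rho_t an):=t$. As in \cite[Sec.~3.1]{BSH3}, the Guichardet--Wigner quasimorphism is
\begin{equation}\label{DefMu}
\mu(g):=\lim_{n\to\infty}\frac{\tau(g^n)}{n}.
\end{equation}
It is a homogeneous quasimorphism \cite{GW, Shtern, BIW}. This means that there is a constant $D$ such that
\[\mu(g^n)=n\mu(g),\qquad |\mu(gh)-\mu(g)-\mu(h)|\leq D\qquad(g,h\in G,\ n\in\Z).\]
Dividing $|\mu(hg^nh^{-1})-\mu(g^n)|\leq 2D$ by $n$ shows that $\mu$ is conjugation-invariant. Consequently the monoid $G^+_{\max}$ is conjugation-invariant. Moreover $\mu$ does not depend on the choice of $AN$, because any two choices are conjugate under $K$. By \eqref{DefMu}, the restriction $\mu|_K$ is the projection $K'\times\R\to\R$, a proper homomorphism.

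\subsection{Two lemmas on invariant semigroups}
For $g,h\in G$ and $n\geq1$ we have
\begin{equation}\label{Telescope}
(gh)^n=g_0g_1\cdots g_{n-1}\,h^n,\qquad\text{where } g_j:=h^jgh^{-j}.
\end{equation}

\begin{lemma}\label{Criterion}
If $S\subset G$ is a conjugation-invariant semigroup and $\mu\geq0$ on $S$, then $S\subset G^+_{\max}$.
\end{lemma}
\begin{proof}
Let $g\in S$ and $h\in G$. By \eqref{Telescope} we have $(gh)^nh^{-n}\in S$, so
\[0\leq\mu((gh)^nh^{-n})\leq n\mu(gh)-n\mu(h)+D.\]
Now divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{ToK}
Let $S\subset G$ be a conjugation-invariant semigroup. If $\mu$ takes a positive (respectively negative) value on $S$, then it does so on $S\cap K$.
\end{lemma}
\begin{proof}
Let $g\in S$ with $\mu(g)\neq0$. Passing to a power we may assume $|\mu(g)|>D$. Write $g=kp$ with $k\in K$ and $p\in\exp\mathfrak p$. Then $S$ contains $pgp^{-1}=pk$, hence $\rho_\pi(pk)\rho_\pi^{-1}=p^{-1}k$, and hence
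\[(kp)(p^{-1}k)=k^2.\]
Since $p$ is conjugate to $p^{-1}$, we have $\mu(p)=0$. Thus $|\mu(k)-\mu(g)|\leq D$, and $\mu(k^2)$ has the same sign as $\mu(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Closed}]
It suffices to show that $\mu$ does not take both signs on $G^+$, for then Lemma~\ref{Criterion} applies to $G^+$ or to $(G^+)^{-1}$. Suppose it does. By Lemma~\ref{ToK} there are $k,l\in G^+\cap K$ with $\mu(k)>0>\mu(l)$. Put
\[m(n):=\lfloor n\mu(k)/|\mu(l)|\rfloor,\qquad w_n:=k^nl^{m(n)}\in K.\]
Then $0\leq\mu(w_n)\leq|\mu(l)|$. As $\mu|_K$ is proper, a subsequence of $(w_n)$ converges to some $w$. For $n'>n$ we have $m(n')\geq m(n)$, and therefore
\[w_{n'}=k^{n'-n-1}\,(kw_n)\,l^{m(n')-m(n)}\geq kw_n.\]
Apply this to consecutive terms of the subsequence. Since the order is closed, we obtain $w\geq kw$, that is, $e\geq k$. Hence $k=e$, which contradicts $\mu(k)>0$.
\end{proof}

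\section{The geometric order on groups of tube type}\label{SecGeom}

\subsection{The Shilov boundary and its universal covering}
In this section $\mathcal D$ is of tube type. It is then the unit ball in the complexification $V^\C$ of a simple Euclidean Jordan algebra $V$, and we take $K$ to be the stabilizer of $0\in\mathcal D$. Let $r$ be the rank of $V$, $\one$ its unit and $\Omega$ its closed cone of squares. We use the following standard description of $\check S$. For (J1)--(J3) see \cite[Ch.~III, X]{FK}, and for (J4) and (J5) see \cite{Kaneyuki, CK} or the survey \cite[Sec.~9]{Koufany}.
\begin{itemize}
\item[(J1)] Every $a\in V$ has a spectral decomposition $a=\sum_{j=1}^r\lambda_jc_j$ with real eigenvalues $\lambda_j$ and orthogonal primitive idempotents $c_j$. Functions of $a$ are defined by $f(a)=\sum f(\lambda_j)c_j$. We have $\tr a=\sum\lambda_j$, and $a\in\Omega$ if and only if all $\lambda_j\geq0$. Moreover $\check S=\{\ee^{ia}\,|\,a\in V\}$ and $\det\ee^{ia}=\ee^{i\tr a}$.
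\item[(J2)] $K$ acts linearly on $V^\C$ and transitively on $\check S$, and $\rho_t$ acts by the scalar $\ee^{it}$. There is a character $\chi$ of $K$ with $\det(kz)=\chi(k)\det z$. For $a\in V$, the curve $t\mapsto\ee^{ita}$ is the orbit of $\one$ under a one-parameter subgroup of $K$.
\item[(J3)] The Cayley transform $z\mapsto(z-i\one)(z+i\one)^{-1}$ maps the tube $V+i\,{\rm Int}(\Omega)$ onto $\mathcal D$ and $V$ into $\check S$. It turns the translations of the tube by elements of $V$ into elements of $G_0$ fixing $\one$. The stabilizer of $\one$ in $G_0$ is parabolic, so we may choose $AN$ to fix $\one$.
\item[(J4)] The causal structure is the $G_0$-invariant cone field on $\check S$ whose value at $\one$ is $i\Omega\subset iV=T_{\one}\check S$.
\item[(J5)] The universal covering of $\check S$ is $\check R=\{(\sigma,\theta)\in\check S\times\R\,|\,\det\sigma=\ee^{i\theta}\}$.
\end{itemize}
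The action of $G$ and the causal structure lift to $\check R$. We write
\[\phi(\sigma,\theta):=\theta,\qquad\delta(\sigma,\theta):=(\sigma,\theta+2\pi),\qquad E(a):=(\ee^{ia},\tr a),\qquad o:=E(0).\]
Since $G$ is connected, it commutes with the deck transformation $\delta$. Since $K$ is connected and transitive on $\check S$, it is transitive on $\check R$. By uniqueness of lifts, $\rho_tE(a)=E(a+t\one)$.

\subsection{The quasimorphism as a translation number}

\begin{lemma}\label{Time}
The following hold for $g\in G$, $x,y\in\check R$ and $a\in V$.
\begin{itemize}
\item[(i)] $\mu(g)=\lim_{n\to\infty}\phi(g^no)/(rn)$. In particular, if $go=\delta^mo$, then $\mu(g)=2\pi m/r$.
\item[(ii)] If $x\preceq y$, then $\phi(x)\leq\phi(y)$.
\item[(iii)] If $a\in\Omega$, then $o\preceq_sE(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $k\in K$ the continuous function $\phi\circ k-\phi$ is an argument of $\chi(k)$ at every point, so it is constant. These constants form a continuous homomorphism $K\to\R$. It vanishes on the compact group $K'$ and takes the value $rt$ at $\rho_t$. Thus
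\begin{equation}\label{Shift}
\phi(kx)=\phi(x)+r\tau(k)\qquad(k\in K,\ x\in\check R).
\end{equation}

(i) The connected group $AN$ fixes $\one$, hence $o$. So \eqref{Shift} gives $\phi(go)=r\tau(g)$ for all $g\in G$, and the formula is \eqref{DefMu}. If $go=\delta^mo$, then $g^no=\delta^{mn}o$, whence $\phi(g^no)=2\pi mn$.

(ii) At $o$ we have $d\phi(ia)=\tr a\geq0$ for $a\in\Omega$. By \eqref{Shift} the form $d\phi$ is $K$-invariant, so it is non-negative on all causal vectors. This proves the claim for $\preceq_s$, and it passes to the closure by continuity of $\phi$.

(iii) By (J2) the curve $t\mapsto E(ta)$ is an orbit of a one-parameter subgroup of $G$. Its velocity $ia$ at $t=0$ is causal, so by invariance the whole curve is causal.
\end{proof}

\subsection{The geometric order is maximal}
The next lemma provides the test elements mentioned in the introduction.

\begin{lemma}\label{Test}
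If all eigenvalues of $a\in V$ lie in $[0,2\pi)$, then there exists $h\in G$ with $\mu(h)=0$ and $hE(a)=o$.
\end{lemma}
\begin{proof}
The translations in (J3) lift to a continuous homomorphism $V\to G$, $v\mapsto u_v$. Each $u_v$ fixes $o$, so $\mu(u_v)=0$ by Lemma~\ref{Time}(i). Moreover
\[u_vE(\pi\one)=E(\pi\one+2\arctan v),\]
because both sides are continuous lifts of $v\mapsto(v-i\one)(v+i\one)^{-1}$ and they agree at $v=0$. Hence the points $E(b)$, where $b$ has all its eigenvalues in $(0,2\pi)$, form a single orbit of $\{u_v\}$. For small $\epsilon>0$ this orbit contains both $\rho_\epsilon E(a)=E(a+\epsilon\one)$ and $\rho_\epsilon o=E(\epsilon\one)$. Choose $v$ with $u_v\rho_\epsilon E(a)=\rho_\epsilon o$ and put $h:=\rho_\epsilon^{-1}u_v\rho_\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Equal}]
Let $g\in G^+_{geom}$ and $h\in G$. As $\preceq$ is $G$-invariant, every conjugate $g'$ of $g$ lies in $G^+_{geom}$, so $\phi(g'x)\geq\phi(x)$ for all $x$ by Lemma~\ref{Time}(ii). Now \eqref{Telescope} gives $\phi((gh)^no)\geq\phi(h^no)$, and Lemma~\ref{Time}(i) gives $\mu(gh)\geq\mu(h)$. Thus $g\in G^+_{\max}$.

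Conversely, let $g\in G^+_{\max}$. By (J1) and (J5) we can write
\[go=\delta^mE(a),\qquad m\in\Z,\quad a=\sum\lambda_jc_j,\quad 0\leq\lambda_j<2\pi.\]
Choose $h$ as in Lemma~\ref{Test}. Then $hgo=\delta^mo$, so
\[2\pi m/r=\mu(hg)=\mu(gh)\geq\mu(h)=0.\]
Hence $m\geq0$ and $a+2\pi mc_1\in\Omega$. Since $go=E(a+2\pi mc_1)$, Lemma~\ref{Time}(iii) yields $o\preceq_sgo$. Finally, any $x\in\check R$ is of the form $fo$ with $f\in G$. Applying the above to $f^{-1}gf\in G^+_{\max}$ we get $x\preceq_sgx$. Thus $g\in G^+_{geom}$.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\begin{remark}
The argument does not use that $\preceq$ is transitive or antisymmetric. It also shows that $G^+_{geom}$ is unchanged if $\preceq$ is replaced by $\preceq_s$ in its definition.
\end{remark}

\section{Maximality and the rank one case}\label{SecRankOne}

\subsection{Maximality of the maximal order}
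For completeness we include the property from which $G^+_{\max}$ takes its name. Here $G$ need not be of tube type. The argument is that of \cite[Lemma~3.2]{BSH1} and \cite[Sec.~3.2]{BSH3}.

\begin{proposition}\label{Maximality}
The semigroup $G^+_{\max}$ is the largest proper conjugation-invariant subsemigroup of $G$ that contains a set of the form $\{g\,|\,\mu(g)\geq c\}$. In particular, it is maximal among proper conjugation-invariant subsemigroups.
\end{proposition}
\begin{proof}
By the quasimorphism inequality $G^+_{\max}$ contains $\{g\,|\,\mu(g)\geq D\}$, and it does not contain $\rho_{-1}$. Let $S$ be a conjugation-invariant semigroup that contains $\{g\,|\,\mu(g)\geq c\}$ and is not contained in $G^+_{\max}$. By Lemma~\ref{Criterion} there is $s\in S$ with $\mu(s)<0$. For any $g\in G$ and large $n$ we have $\mu(s^{-n}g)\geq c$, so $g=s^n(s^{-n}g)\in S$. Thus $S=G$.
\end{proof}

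\subsection{The universal covering of $PU(1,1)$}
Here $V=\R$, and $\phi$ identifies $(\check R,\preceq)$ with $(\R,\leq)$. The element $\rho_t$ acts by $x\mapsto x+t$, and $\mu$ is the translation number. The positive invariant cone $C\subset\mathfrak g$ consists of the elements that induce non-negative vector fields on $\R$, and $G^+_{cont}$ is the closed semigroup generated by $\exp C$.

\begin{proof}[Proof of Corollary~\ref{RankOne}]
By Theorems~\ref{Main} and~\ref{Equal} and Proposition~\ref{Maximality}, only the inclusion $G^+_{geom}\subset G^+_{cont}$ remains. Let $g\in G^+_{geom}$. The periodic function $x\mapsto gx-x$ has a minimum $t\geq0$. After conjugating $g$ by a rotation we may assume that it is attained at $0$. Then $u:=\rho_{-t}g$ fixes $0$ and satisfies $ux\geq x$ for all $x$.

In the coordinate $v$ on $(0,2\pi)$ given by $x=\pi+2\arctan v$, the element $u$ acts by an affine map $v\mapsto\lambda v+\beta$. The inequality $\lambda v+\beta\geq v$ for all $v\in\R$ forces $\lambda=1$ and $\beta\geq0$. So $u$ and the element $u_\beta\in\exp C$ from the proof of Lemma~\ref{Test} have the same image in $G_0$. Both fix $0$, so they are equal. Hence $g=\rho_tu_\beta\in G^+_{cont}$.
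\end{proof}

\end{document}
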